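\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\allowdisplaybreaks

\title{The Rate Regions of MDS Variable Generation and\\ Secure Summation with User Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In MDS variable generation, $K$ users locally turn their stored keys into $(K,n)$-MDS variables for every level $n$. When all keys have one size and all levels have one length, Zhao and Sun showed that the optimal rate is $1+1/2+\cdots+1/K$. We remove both restrictions and determine the entire region of key rates $(R_1,\ldots,R_K)$ for arbitrary lengths $\ell_1,\ell_2,\ldots$ of the levels.

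We also determine the entire key rate region of secure summation with user selection, where the input length may depend arbitrarily on the number of selected users and any $T$ selected users may collude with the server. For $T=0$ the two problems have exactly the same region, and for general $T$ the summation region is a translate of an MDS generation region. Finally, we let unselected users collude as well. For unit lengths the optimal common key rate is $T+1+1/2+\cdots+1/(K-T-1)$ under either kind of collusion, but the two rate regions differ whenever $T\geq1$ and $K\geq T+4$.
\end{abstract}

\section{Introduction}

Random variables $Z_1^n,\ldots,Z_K^n$ of equal entropy are $(K,n)$-MDS if they behave like the symbols of a random codeword of a maximum distance separable code of dimension $n$. Zhao and Sun \cite{ZS} asked how large a key $Z_k$ User $k$ must store in order to compute $Z_k^n$ for every $n$. They found that $1+1/2+\cdots+1/K$ key symbols per generated symbol are necessary and sufficient. They also considered a server that picks a set of users after the keys are distributed, and must learn the sum of their inputs and nothing else. There the answer is $1+1/2+\cdots+1/(K-1)$.

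Each of these results identifies one point of a $K$-dimensional region, for one choice of lengths. Table~\ref{tab} shows another point for $K=3$. User 1 stores at rate $1$ in place of $11/6$, and the other two users compensate by storing at rate $5/2$. Unequal lengths also arise naturally. For instance, a server that never selects small sets needs length zero at the low levels. We ask which key sizes are feasible for a given list of lengths, and whether the answer is the same for the two problems.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
 & User 1 & User 2 & User 3\\ \hline
Key & $A_1,A_2$ & $A_1,A_2,B_1,B_2,C$ & $A_1,A_2,B_1,B_2,D$\\ \hline
$(3,1)$-MDS & $A_1,A_2$ & $A_1,A_2$ & $A_1,A_2$\\
$(3,2)$-MDS & $A_1,A_2$ & $B_1,B_2$ & $A_1+B_1,A_2+B_2$\\
$(3,3)$-MDS & $A_1,A_2$ & $B_1,C$ & $B_2,D$\\ \hline
\end{tabular}
\caption{A scheme with rates $(1,5/2,5/2)$. The six symbols are independent and uniform.}
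\label{tab}
\end{table}

The second question was raised in the discussion of \cite{ZS}. MDS variables always give a summation scheme, but summation appears to demand less, since its masks need to be in general position only within the selected set. We show that this freedom saves nothing. For all lengths, both problems have the same region, which we describe through a nondecreasing sequence of thresholds. The same thresholds solve the summation problem when selected users collude with the server.

\medskip\noindent{\it Earlier work.}
Secure summation is motivated by federated learning \cite{Bonawitz}, and its optimal rates without selection are given in \cite{ZSsum}. Selection of a fixed number $U$ of users with equal keys and $T$ colluders is treated in \cite{ZScol} for $U=2$ and for $T=1$. Regions of individual key rates are studied in \cite{HU} for a fixed linear function, without selection.

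MDS variable generation is close to symmetric multilevel diversity coding \cite{PET,RYH}, whose rate region was found by Yeung and Zhang \cite{YZ} and made explicit by Guo and Yeung \cite{GY}. Indeed, any $n$ keys determine all variables of the first $n$ levels. We borrow from that literature the idea of superposing independent MDS codes, each of which may skip the users with the least storage. The regions are different, however, because our users must also compute their own variables locally. For lengths $(1,0,1)$, rates $(1,1,3)$ suffice for any one key to reveal one common symbol and for all three keys to reveal three symbols, whereas MDS variable generation requires $R_1+R_2\geq3$. In secure summation there is no prescribed common source to decode at all.

\section{Problem Statement}

Write $[a:b]=\{a,\ldots,b\}$, $[b]=[1:b]$, and $Z_{\cU}=(Z_k)_{k\in\cU}$. The all-ones vector is $\mathbf 1$. A finite field $\F_q$ is fixed, and entropy is measured in $q$-ary units.

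In both problems a scheme has a block length $L$ and gives a key $Z_k$ to User $k\in[K]$. A tuple $R=(R_1,\ldots,R_K)$ is {\it achievable} if there is a scheme in which each $Z_k$ has at most $R_kL$ symbols from $\F_q$. The {\it rate region} is the closure of the set of achievable tuples. Lengths are nonnegative integers, which covers rational lengths by scaling.

\subsection{MDS Variable Generation}

Let $N\leq K$ and $\ell=(\ell_1,\ldots,\ell_N)$. User $k$ computes functions $Z_k^1,\ldots,Z_k^N$ of $Z_k$ such that
\begin{equation}\label{mds}
H(Z_{\cU}^n)=\min(|\cU|,n)\,\ell_nL,\qquad \forall\, \cU\subseteq[K],\ n\in[N].
\end{equation}
We write $Z_k^{\leq n}=(Z_k^1,\ldots,Z_k^n)$.

\subsection{Secure Summation with User Selection}

Let $0\leq T\leq K-2$ and $\ell=(\ell_1,\ldots,\ell_{K-1})$. The server selects any one set $\cU\subseteq[K]$, of size $n+1\geq2$. The inputs $W_k$, $k\in\cU$, are uniform on $\F_q^{\ell_nL}$, mutually independent, and independent of $Z_{[K]}$. Each selected user sends a message $X_k$, of any length, computed from $(W_k,Z_k)$. The encoding may depend on $\cU$, which we omit from the notation. With $\Sigma=\sum_{k\in\cU}W_k$, we require for every $\cU$
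\begin{align}
\text{[Correctness]}\quad & H(\Sigma\mid X_{\cU})=0,\label{corr}\\
\text{[Security]}\quad & I(W_{\cU};X_{\cU}\mid \Sigma,W_{\cT\cap\cU},Z_{\cT})=0.\label{sec}
\end{align}
Under {\it internal collusion}, (\ref{sec}) must hold for all $\cT\subseteq\cU$ with $|\cT|\leq T$. Under {\it unrestricted collusion}, it must hold for all $\cT\subseteq[K]$ with $|\cT|\leq T$. The problems of \cite{ZS} have $\ell=\mathbf 1$, $R_1=\cdots=R_K$, and $T=0$.

\section{Main Result}

For $\ell=(\ell_1,\ldots,\ell_N)$, let $\cR_K(\ell)$ be the set of $R\in\mathbb R_{\geq0}^K$ for which there are thresholds $0=\tau_0\leq\tau_1\leq\cdots\leq\tau_N$ with
\begin{equation}\label{region}
\sum_{k\in\cJ}\min(R_k,\tau_n)\ \geq\ |\cJ|\,\ell_n+\sum_{i<|\cJ|}\tau_i,
\qquad \forall\, n\in[N],\ \cJ\subseteq[K],\ 1\leq|\cJ|\leq n .
\end{equation}
Each condition is a finite conjunction of linear inequalities in $(R,\tau)$. Hence $\cR_K(\ell)$ is a rational polyhedron. In particular it is closed, and its rational points are dense in it. Put $m_0=0$ and $m_n=\max_{i\leq n} i\ell_i$.

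\begin{theorem}\label{thm1}
For all $K$ and $\ell$, the rate region of MDS variable generation is $\cR_K(\ell)$. Every rational point of it is achieved by a linear scheme whose total randomness $H(Z_{[K]})=m_NL$ is the least possible.
\end{theorem}

Sections \ref{s:c1} and \ref{s:a1} prove the two directions of Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
For all $K$, $T$ and $\ell$, the rate region of secure summation with user selection and internal collusion is
\[
(\ell_1+\cdots+\ell_T)\,\mathbf 1+\cR_K(\ell_{T+1},\ldots,\ell_{K-1}).
\]
Every rational point of it is achieved with messages of the same length as the inputs. In particular, for $T=0$ the region equals that of MDS variable generation with the same lengths.
\end{theorem}

Sections \ref{s:c2} and \ref{s:a2} prove Theorem \ref{thm2}. One may hope that its formula also holds for unrestricted collusion. The next theorem, proved in Section \ref{s:3}, shows that it gives the right common key rate for unit lengths, but not the right region.

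\begin{theorem}\label{thm3}
Consider secure summation with $\ell=\mathbf 1$.
\begin{enumerate}
\item[(i)] Under either kind of collusion, the least $r$ for which $r\mathbf 1$ is achievable is
\[
T+1+\frac12+\cdots+\frac1{K-T-1}.
\]
\item[(ii)] If $T\geq1$ and $K\geq T+4$, unrestricted collusion forces $2R_1+2R_2+R_3\geq5T+9$, and its rate region is strictly smaller than that of Theorem \ref{thm2}.
\end{enumerate}
\end{theorem}

No search is needed to find the thresholds. Let $r$ be a nonnegative vector with at least $n$ entries, sorted as $r_{(1)}\leq r_{(2)}\leq\cdots$. Set $\tau_0(r)=0$, and let $\tau_n(r)$ be the least real $t\geq\tau_{n-1}(r)$ with
\begin{equation}\label{greedy}
\sum_{i\leq j}\min(r_{(i)},t)\ \geq\ j\ell_n+\sum_{i<j}\tau_i(r),\qquad\forall j\in[n].
\end{equation}
If there is no such $t$, set $\tau_n(r)=\infty$.

\begin{lemma}\label{l:tau}
(a) $\tau_n(r)$ depends only on $r_{(1)},\ldots,r_{(n)}$, and does not increase when entries of $r$ increase.
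(b) If $\tau_n(r)<\infty$, then $\tau_n(r)\leq r_{(n)}$.
(c) $R\in\cR_K(\ell)$ if and only if $\tau_N(R)<\infty$.
\end{lemma}

\begin{proof}
We use induction on $n$. For (a), larger entries raise the left side of (\ref{greedy}), while the right side and $\tau_{n-1}(r)$ can only fall. For (b), we have $\tau_{n-1}(r)\leq r_{(n)}$, and the left side of (\ref{greedy}) is constant for $t\geq r_{(n)}$. For (c), the strongest instance of (\ref{region}) with $|\cJ|=j$ uses the $j$ smallest rates. So the numbers $\tau_n(R)$ satisfy (\ref{region}) if they are finite. Conversely, if $\tau$ satisfies (\ref{region}) and $\tau_i(R)\leq\tau_i$ for $i<n$, then $t=\tau_n$ is a candidate in (\ref{greedy}), so $\tau_n(R)\leq\tau_n$.
\end{proof}

\begin{corollary}\label{cor}
We have $r\mathbf 1\in\cR_K(\ell)$ if and only if $r\geq\sum_{n=1}^N (m_n-m_{n-1})/n$.
\end{corollary}

\begin{proof}
Let $t_n=\sum_{i\leq n}(m_i-m_{i-1})/i$, so that $nt_n-\sum_{i<n}t_i=m_n$. Suppose $\tau_i(r\mathbf 1)=t_i$ for $i<n$. By Lemma \ref{l:tau}(b), only $t\leq r$ matters. Then (\ref{greedy}) reads $t\geq\ell_n+(t_0+\cdots+t_{j-1})/j$. This is strongest at $j=n$, where it says $n(t-t_{n-1})+m_{n-1}\geq n\ell_n$. The least solution with $t\geq t_{n-1}$ is $t_n$. Thus $\tau_n(r\mathbf 1)$ is $t_n$ if $t_n\leq r$, and is infinite otherwise.
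\end{proof}

\begin{remark}
For $\ell=\mathbf 1$, Corollary \ref{cor} recovers the two harmonic numbers of \cite{ZS}. If $T=0$ and the server always selects at least $u\geq2$ users, the common key rate drops to $1+\sum_{n=u}^{K-1}1/n$, which is at most $1+\ln2$ when $u>K/2$. As an example of a whole region, $\cR_K(1,1,1)$ consists of the tuples with
\[
R_{(1)}\geq1,\quad R_{(1)}+R_{(2)}\geq3,\quad R_{(1)}+R_{(2)}+R_{(3)}\geq\tfrac{11}2,\quad 2R_{(1)}+R_{(2)}+R_{(3)}\geq7,
\]
since $\tau_1=1$ and $\tau_2=\max(3/2,\,3-R_{(1)})$.
\end{remark}

\section{Proof of Theorem \ref{thm1}: Converse}\label{s:c1}

We start from an inequality used in \cite{ZS}. For distinct users $k_1,\ldots,k_j$ with $j\leq n$,
\begin{align}
\sum_{i=1}^jH(Z_{k_i}^{\leq n})
&=H(Z_{k_1}^{\leq n},\ldots,Z_{k_j}^{\leq n})+\sum_{i=2}^jI(Z_{k_i}^{\leq n};Z_{k_1}^{\leq n},\ldots,Z_{k_{i-1}}^{\leq n})\notag\\
&\geq j\ell_nL+\sum_{i=2}^jH(Z_{k_i}^{\leq i-1}).\label{basic}
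\end{align}
The inequality follows from (\ref{mds}), which makes $Z_{k_i}^{\leq i-1}$ a function of either argument of the $i$-th mutual information. In \cite{ZS} the case $j=n$ is averaged over all orders of the users. We instead choose the users and their order according to the scheme.

\subsection{Example: $K=3$, $\ell=\mathbf 1$ and $2R_1+R_2+R_3\geq7$}

Apply (\ref{basic}) to Users $1,3$ at level 2 and to Users $1,2,3$ at level 3:
\[
R_1L+H(Z_3^{\leq2})\geq3L,\qquad (R_1+R_2+R_3)L\geq4L+H(Z_3^{\leq2}).
\]
Adding these proves the bound, which Table \ref{tab} meets with equality. The term that cancels plays the role of $\tau_2L$.

\subsection{General Proof: $R\in\cR_K(\ell)$}

Let $h_k^n=H(Z_k^{\leq n})/L\leq R_k$, and define
\[
\tau_n=\text{the $n$-th smallest of } h_1^n,\ldots,h_K^n .
\]
These thresholds are nondecreasing because $h_k^n\leq h_k^{n+1}$. Moreover, any set of at least $n$ users contains a user with $h_k^n\geq\tau_n$.

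Fix $\cJ$ with $|\cJ|=j\leq n$, and let $\cJ^*$ consist of $j$ users with the smallest values $h_k^n$. Order $\cJ^*$ backwards as follows. For $i=j,j-1,\ldots,2$, choose $k_i$ among the $i$ remaining users so that $h_{k_i}^{i-1}\geq\tau_{i-1}$. The last user is $k_1$. Since $h_k^n\leq\tau_n$ on $\cJ^*$,
\[
\sum_{k\in\cJ}\min(R_k,\tau_n)\ \geq\ \sum_{k\in\cJ}\min(h_k^n,\tau_n)\ \geq\ \sum_{k\in\cJ^*}h_k^n\ \overset{(\ref{basic})}{\geq}\ j\ell_n+\sum_{i<j}\tau_i .
\]
This is (\ref{region}). Also $H(Z_{[K]})\geq H(Z^n_{[K]})=n\ell_nL$ for every $n$, so $H(Z_{[K]})\geq m_NL$.

\section{Proof of Theorem \ref{thm1}: Achievability}\label{s:a1}

We work over a large extension $\F=\F_{q^\nu}$, with distinct $\alpha_1,\ldots,\alpha_K\in\F$. A {\it layer of type $[a:b]$}, where $1\leq a\leq b\leq K$, is a uniformly random polynomial $f$ over $\F$ of degree at most $b-a$. Each User $k\geq a$ stores $f(\alpha_k)$, and the first $a-1$ users store nothing. Different layers are independent. We regard stored symbols as linear forms in the coefficients of the layers.

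Among any $j$ users, at least $j-a+1$ store a symbol of this layer, and any $b-a+1$ or fewer evaluations are linearly independent. Hence
\begin{equation}\label{rank}
\text{the forms that any $j$ users hold from the layer have rank at least }\big|[a:b]\cap[j]\big|.
\end{equation}

\subsection{Example: $K=3$, $\ell=\mathbf 1$ and $R=(1,5/2,5/2)$}

The thresholds are $(1,2,5/2)$. After scaling by 2, the key sizes are $(2,5,5)$ and the thresholds are $(2,4,5)$. To each storage position $s\in[5]$ we assign a layer. It starts at the first user with room for $s$ symbols and ends at the first level whose threshold reaches $s$. This gives two layers of type $[1:1]$, two of type $[2:2]$, and one of type $[2:3]$. In Table \ref{tab} they are $A_1,A_2$, then $B_1,B_2$, and the pair $(C,D)$.

\subsection{General Proof: Any $K$ and $\ell$}

We use Rado's theorem \cite{Rado} in the following form. Given a finite list of subspaces, one can pick a vector from each so that the picked vectors are linearly independent, provided that for every $i$, any $i$ members of the list span dimension at least $i$. We also use the fact that a nonzero polynomial of degree less than $|\F|$ is nonzero at some point over $\F$.

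\begin{lemma}\label{l:ext}
Let $n\leq K$, let $e\geq0$ be an integer, and let $\cI_1,\ldots,\cI_p\subseteq[n]$ be intervals with
\begin{equation}\label{cover}
\sum_{s}|\cI_s\cap[j]|\geq je,\qquad\forall j\in[n].
\end{equation}
There is an integer $c_0\geq1$ such that the following holds for every multiple $c$ of $c_0$ and every $\F$ that is large enough in terms of $c$. From $c$ layers of type $\cI_s$ for each $s$, each User $k$ can compute a vector $G_k$ of $ce$ linear forms, such that the entries of any $n$ of these vectors are a basis of one and the same space.
\end{lemma}

\begin{proof}
We first discard surplus layers. For $x\in[0,1]^p$ put $g_i=\sum_{s:\,i\in\cI_s}x_s$, so $g_0=0$. Minimize $\sum_sx_s$ subject to $g_1+\cdots+g_j\geq je$ for $j\in[0:n]$. This linear program is feasible by (\ref{cover}), so it has a rational optimum $x$. Let $j^*$ be the largest index whose constraint is tight. If $j^*<n$, then $g_{j^*+1}>e\geq g_{j^*}$, so some interval with $x_s>0$ starts at $j^*+1$. Lowering this $x_s$ slightly affects only constraints that are not tight, which contradicts optimality. Hence $j^*=n$, that is, $\sum_sx_s|\cI_s|=ne$.

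Let $c_0$ be a common denominator of the $x_s$, and keep $cx_s$ of the layers of type $\cI_s$. The linear forms in their coefficients make up a space $V$ of dimension $nce$. Let $V_k\subseteq V$ be spanned by the forms of User $k$. By (\ref{rank}), any $j\leq n$ of these subspaces span dimension at least $c(g_1+\cdots+g_j)\geq jce$.

Fix a set of $n$ users and list each of their subspaces $ce$ times. By Rado's theorem, they can pick $ce$ forms each that together are a basis of $V$. Now let every $G_k$ consist of $ce$ combinations of the forms of User $k$, with indeterminate coefficients. We have shown that the determinant belonging to any $n$ users is a nonzero polynomial. The product of these determinants is nonzero and has degree at most $\binom Knnce$. For large $\F$, one assignment therefore makes all of them nonzero.
\end{proof}

Let $R\in\cR_K(\ell)$ be rational, and number the users so that $R_1\leq\cdots\leq R_K$. The thresholds $\tau_n=\tau_n(R)$ are finite and rational. Let $L_0$ be a common denominator of all $R_k$ and $\tau_n$.

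\medskip{\it Step 1: The keys.} For $s\in[L_0\tau_N]$ define
\begin{equation}\label{ab}
a_s=\min\{k:L_0R_k\geq s\},\qquad b_s=\min\{n:L_0\tau_n\geq s\},\qquad \cI_s=[a_s:b_s].
\end{equation}
Lemma \ref{l:tau}(b) gives $a_s\leq b_s$. Distribute $c$ layers of type $\cI_s$ for each $s$, and set $L=L_0c\nu$. User $k$ takes part only when $s\leq L_0R_k$, and so stores at most $R_kL$ symbols from $\F_q$.

\medskip{\it Step 2: The MDS variables.} Fix $n\in[N]$. The intervals with $s\leq L_0\tau_n$ lie in $[n]$. We have $i\in\cI_s$ exactly when $L_0\tau_{i-1}<s\leq L_0R_i$. So each $i\in[n]$ lies in $L_0g_i^n$ of these intervals, where
\[
g_i^n=\min(R_i,\tau_n)-\tau_{i-1}\geq0 .
\]
By (\ref{greedy}),
\begin{equation}\label{cover2}
\sum_{s\leq L_0\tau_n}|\cI_s\cap[j]|=L_0\sum_{i\leq j}g_i^n\geq jL_0\ell_n,\qquad\forall j\in[n].
\end{equation}
Apply Lemma \ref{l:ext} with $e=L_0\ell_n$, choosing first $c$ and then $\nu$ to suit all levels. The variables $Z_k^n=G_k$ satisfy (\ref{mds}).

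\medskip{\it Step 3: The total randomness.} The layers have total entropy $E_NL$, where $E_n=\sum_{i\leq n}g_i^n$ and $E_0=0$. If $\tau_n=\tau_{n-1}$, then $E_n=E_{n-1}$. Otherwise, by minimality of $\tau_n$, (\ref{greedy}) is tight for some $j$ with $R_j\geq\tau_n$. Comparing with the constraint for $j-1$ gives $g_j^n\leq\ell_n$. For $j<i\leq n$ we then have $g_i^n=\tau_n-\tau_{i-1}\leq g_j^n\leq\ell_n$, so $E_n\leq n\ell_n$. By induction $E_N\leq m_N$, which matches the converse.

\section{Proof of Theorem \ref{thm2}: Converse}\label{s:c2}

A summation scheme need not contain any variables $Z_k^n$, so Section \ref{s:c1} does not apply. We use the following inequality in place of (\ref{basic}). Its case $\cT=\emptyset$, $|\cJ|=|\cU|-1$ is equivalent to the second part of \cite[Lemma 7]{ZS}. For unequal lengths, the smaller sets $\cJ$ are needed too.

\begin{lemma}\label{l:key}
Let $|\cU|=n+1$, and suppose (\ref{corr}) and (\ref{sec}) hold for $\cU$ and $\cT$. Let $\cA=\cU\setminus\cT$ and $\cJ\subsetneq\cA$. Then
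\begin{equation}\label{key}
H(Z_{\cJ}\mid Z_{\cT})-\sum_{k\in\cJ}H(Z_k\mid Z_{\cA\setminus\{k\}},Z_{\cT})\ \geq\ |\cJ|\,\ell_nL .
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_k=(W_k,Z_k)$ and $\Gamma=(W_{\cT\cap\cU},Z_{\cT})$. By independence of the inputs, the left side of (\ref{key}) equals
\begin{equation}\label{keyY}
H(Y_{\cJ}\mid\Gamma)-\sum_{k\in\cJ}H(Y_k\mid Y_{\cA\setminus\{k\}},\Gamma).
\end{equation}
The triple $(X_k,Y_{\cA\setminus\{k\}},\Gamma)$ determines all messages, hence $\Sigma$, hence $W_k$. Therefore, for $k\in\cJ$ and $\cJ_{<k}=\cJ\cap[k-1]$,
\begin{align*}
H(Y_k\mid Y_{\cA\setminus\{k\}},\Gamma)
&=H(X_k\mid Y_{\cA\setminus\{k\}},\Gamma)+H(Y_k\mid X_{\cJ},W_{\cJ},Y_{\cA\setminus\{k\}},\Gamma)\\
&\leq H(X_k\mid X_{\cJ_{<k}},\Gamma)+H(Y_k\mid X_{\cJ},W_{\cJ},Y_{\cJ_{<k}},\Gamma).
\end{align*}
By the chain rule, the right sides add up to
\[
H(X_{\cJ}\mid\Gamma)+H(Y_{\cJ}\mid X_{\cJ},W_{\cJ},\Gamma)=H(Y_{\cJ}\mid\Gamma)-H(W_{\cJ}\mid X_{\cJ},\Gamma).
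\]
So (\ref{keyY}) is at least
\begin{equation}\label{hidden}
H(W_{\cJ}\mid X_{\cJ},\Gamma)\geq H(W_{\cJ}\mid X_{\cU},\Sigma,\Gamma)\overset{(\ref{sec})}{=}H(W_{\cJ}\mid\Sigma,\Gamma)=|\cJ|\,\ell_nL .
\end{equation}
The last equality holds because $\Sigma$ contains the uniform input of a user in $\cA\setminus\cJ$.
\end{proof}

\subsection{Example: $K=4$, $T=0$, $\ell=\mathbf 1$ and $2R_1+R_2+R_3\geq7$}

For two selected users, Lemma \ref{l:key} says $I(Z_i;Z_j)\geq L$. For $(\cU,\cJ)=([3],\{1,3\})$ and $([4],[3])$, it gives
\begin{align*}
R_1L+I(Z_3;Z_1,Z_2)&\geq2L+I(Z_1;Z_3)\geq3L,\\
(R_1+R_2+R_3)L&\geq3L+I(Z_1;Z_2)+I(Z_3;Z_1,Z_2)\geq4L+I(Z_3;Z_1,Z_2).
\end{align*}
Adding these proves the bound. The term that cancels now depends on a set of users. In general we therefore compute thresholds separately for every set, and compare them by Lemma \ref{l:tau}(a).

\subsection{General Proof: Any $K$, $T$ and $\ell$}

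Put $N=K-T-1$, $\ell'_n=\ell_{T+n}$ for $n\in[N]$, and $\sigma=\ell_1+\cdots+\ell_T$. All thresholds in this subsection are computed with $\ell'$. Let $\cT$ consist of $T$ users with the largest rates. For $\cA\subseteq[K]\setminus\cT$ and $k\in\cA$ define
\[
\mu_k^{\cA}=\frac1L I(Z_k;Z_{\cA\setminus\{k\}}\mid Z_{\cT}),\qquad
C(\cA)=\frac1L\Big(\sum_{k\in\cA}H(Z_k\mid Z_{\cT})-H(Z_{\cA}\mid Z_{\cT})\Big).
\]
Note that $C(\cA)=C(\cA\setminus\{k\})+\mu_k^{\cA}$. If $|\cA|=n+1\geq2$, Lemma \ref{l:key} with $\cU=\cA\cup\cT$ reads
\begin{equation}\label{key2}
\sum_{k\in\cJ}\mu_k^{\cA}\geq|\cJ|\,\ell'_n+C(\cJ),\qquad\forall\cJ\subsetneq\cA .
\end{equation}

\begin{lemma}\label{l:ind}
Let $\cA\subseteq[K]\setminus\cT$ have size $n+1$, and let $\mu^{\cA}=(\mu^{\cA}_k)_{k\in\cA}$. Then $\sum_{i\leq n}\tau_i(\mu^{\cA})\leq C(\cA)$. In particular, these thresholds are finite.
\end{lemma}

\begin{proof}
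We use induction on $n$. For $n=0$ both sides are zero. For $n\geq1$, list $\cA$ as $k_1,\ldots,k_{n+1}$ in nondecreasing order of $\mu_k^{\cA}$, and put $\cJ_j=\{k_1,\ldots,k_j\}$.

Let $j\leq n$. The restriction of $\mu^{\cA}$ to $\cJ_j$ consists of its $j$ smallest entries, and it dominates $\mu^{\cJ_j}$ entrywise. The induction hypothesis and Lemma \ref{l:tau}(a) give
\begin{equation}\label{ih}
C(\cJ_j)\geq\sum_{i<j}\tau_i(\mu^{\cJ_j})\geq\sum_{i<j}\tau_i(\mu^{\cA}).
\end{equation}
Take $t=\mu_{k_{n+1}}^{\cA}$. By (\ref{ih}), $\tau_{n-1}(\mu^{\cA})$ is finite, so it is at most $t$ by Lemma \ref{l:tau}(b). By (\ref{key2}) and (\ref{ih}), for every $j\leq n$,
\[
\sum_{i\leq j}\min(\mu^{\cA}_{k_i},t)=\sum_{k\in\cJ_j}\mu_k^{\cA}\geq j\ell'_n+\sum_{i<j}\tau_i(\mu^{\cA}).
\]
Hence $\tau_n(\mu^{\cA})\leq t$. Since $C(\cA)=C(\cJ_n)+t$, the claim follows from (\ref{ih}) with $j=n$.
\end{proof}

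It remains to account for the conditioning on $Z_{\cT}$. Write $\cT=\{v_1,\ldots,v_T\}$ and let $k\notin\cT$. For $n\in[T]$, apply Lemma \ref{l:key} to the selected set $\{k,v_1,\ldots,v_n\}$, the colluders $v_1,\ldots,v_{n-1}$, and $\cJ=\{k\}$. This gives
\begin{equation}\label{pair}
I(Z_k;Z_{v_n}\mid Z_{v_1},\ldots,Z_{v_{n-1}})\geq\ell_nL .
\end{equation}
Summing over $n$ gives $I(Z_k;Z_{\cT})\geq\sigma L$. This step is valid for any $T$ users other than $k$, and yields
\begin{equation}\label{shift}
H(Z_k\mid Z_{\cT})\leq(R_k-\sigma)L .
\end{equation}

Now take $\cA=[K]\setminus\cT$, which has size $N+1$. Then $R_k-\sigma\geq\mu_k^{\cA}\geq0$ on $\cA$, and the users in $\cA$ have the smallest rates. By Lemmas \ref{l:tau}(a) and \ref{l:ind}, $\tau_N(R-\sigma\mathbf 1)\leq\tau_N(\mu^{\cA})<\infty$. Thus $R-\sigma\mathbf 1\in\cR_K(\ell')$.

\section{Proof of Theorem \ref{thm2}: Achievability}\label{s:a2}

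As in \cite{ZS}, users add masks that sum to zero. The new difficulty is that they do not know who colludes, so we first reduce to the case of known colluders.

Suppose the keys are linear forms in a uniform vector over $\F$. Let $V_k$ be the span of the forms of User $k$, and let $V_{\cT}=\sum_{k\in\cT}V_k$. A {\it mask tuple} of length $e$ for $\cU$ is a family of column vectors $M_k\in V_k^e$, $k\in\cU$, with $\sum_kM_k=0$. The mask tuples form a vector space over $\F$. Call a tuple {\it $\cT$-good} if, for row vectors $\phi_k\in\F^e$,
\begin{equation}\label{good}
\sum_{k\in\cU\setminus\cT}\phi_kM_k\in V_{\cT}\quad\Longrightarrow\quad\text{the $\phi_k$, $k\in\cU\setminus\cT$, are all equal.}
\end{equation}
The entries of $\sum_{k\in\cU\setminus\cT}M_k$ always lie in $V_{\cT}$. So (\ref{good}) says that, once any one user is removed from $\cU\setminus\cT$, the entries of the remaining masks are linearly independent modulo $V_{\cT}$.

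\begin{lemma}\label{l:mask}
Let $\cP$ be $\cU$ or $[K]$, with $|\cP|\geq T+2$, and let $|\F|>2^KKe$. Suppose a $\cT$-good tuple of length $e$ exists for each $\cT\subseteq\cP$ with $|\cT|=T$ and $|\cU\setminus\cT|\geq2$. Then one tuple is $\cT$-good for all $\cT\subseteq\cP$ with $|\cT|\leq T$.
\end{lemma}

\begin{proof}
For each $\cT$ in the hypothesis, the good tuple is witnessed by a nonzero minor of size at most $Ke$. This minor is a nonzero polynomial on the space of mask tuples. The product of these polynomials has degree less than $|\F|$, so one tuple is good for all such $\cT$.

Now let $\cT'\subseteq\cP$ with $|\cT'|\leq T$, and suppose $\sum_{k\in\cU\setminus\cT'}\phi_kM_k\in V_{\cT'}$. Given distinct $i,j\in\cU\setminus\cT'$, enlarge $\cT'$ to a set $\cT\subseteq\cP\setminus\{i,j\}$ of size $T$. Then $\sum_{k\in\cU\setminus\cT}\phi_kM_k\in V_{\cT}$, so $\phi_i=\phi_j$.
\end{proof}

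With any mask tuple, the messages $X_k=W_k+M_k$ add up to $\Sigma$, so (\ref{corr}) holds. If the tuple is $\cT$-good, then (\ref{sec}) holds too. Indeed, given $(W_{\cU},Z_{\cT})$, the messages from $\cU\cap\cT$ are fixed, and the other messages are uniform subject to having sum $\Sigma-\sum_{k\in\cU\cap\cT}X_k$. This conditional law depends only on $(\Sigma,W_{\cT\cap\cU},Z_{\cT})$. It remains to construct good tuples.

\medskip{\it Step 1: The keys.} Let $N,\ell',\sigma$ be as in Section \ref{s:c2}, and let $R-\sigma\mathbf 1$ be a sorted rational point of $\cR_K(\ell')$. Form $L_0$, $\tau_n$ and the intervals $\cI_s=[a_s:b_s]$ of (\ref{ab}) for this point and for $\ell'$. Distribute
\begin{itemize}
\item $L_0c\ell_n$ layers of type $[1:n]$ for each $n\in[T]$, and
\item $c$ layers of type $[a_s:b_s+T]$ for each $s$.
\end{itemize}
Raising the degree by $T$, as in ramp secret sharing \cite{BM}, costs no storage. With $L=L_0c\nu$, User $k$ stores at most $R_kL$ symbols from $\F_q$.

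\medskip{\it Step 2: $|\cU|=n+1$ with $n\leq T$.} Use one layer $f$ of type $[1:n]$ from the first group for each input symbol over $\F$. The mask of User $k$ is
\[
f(\alpha_k)\prod_{i\in\cU\setminus\{k\}}(\alpha_k-\alpha_i)^{-1}.
\]
By Lagrange interpolation the masks add up to the coefficient of $x^n$ in $f$, which is zero. Any $n$ of them are linearly independent. A colluder in $\cU$ holds only its own mask from this layer, and layers are independent. So the tuple is $\cT$-good for every $\cT\subseteq\cU$.

\medskip{\it Step 3: $|\cU|=T+n+1$ with $n\in[N]$.} Fix $\cT\subseteq\cU$ of size $T$. Working modulo $V_{\cT}$ is the same as restricting all linear forms to the subspace on which $Z_{\cT}=0$.

Consider a layer $f$ of type $[a_s:b_s+T]$, and let $u_s=|\cT\cap[a_s-1]|$. On this subspace,
\[
f(x)=\tilde f(x)\prod_{i\in\cT,\ i\geq a_s}(x-\alpha_i),
\]
where $\tilde f$ is an arbitrary polynomial of degree at most $b_s-(a_s-u_s)$. Renumber the $K-T$ users outside $\cT$, keeping their order. The first $a_s-u_s-1$ of them hold nothing from this layer. Each of the others holds a known nonzero multiple of its evaluation of $\tilde f$. For these users, $\tilde f$ is therefore a layer of type $[a_s-u_s:b_s]\supseteq\cI_s$.

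The enlarged intervals with $s\leq L_0\tau_n$ still lie in $[n]$. By (\ref{cover2}) they satisfy (\ref{cover}) with $e=L_0\ell'_n$. Lemma \ref{l:ext} thus gives vectors $G_k$ of $cL_0\ell'_n$ forms in $V_k$, for $k\notin\cT$, any $n$ of which are a basis of the same space modulo $V_{\cT}$. Only finitely many lists of intervals occur, so one choice of $c$, and then of $\nu$, suits all $n$ and $\cT$.

Pick $k_0$ in $\cA=\cU\setminus\cT$, a set of $n+1$ users. There are square matrices $Q_k$ with
\[
G_{k_0}\equiv\sum_{k\in\cA\setminus\{k_0\}}Q_kG_k\pmod{V_{\cT}}.
\]
Each $Q_k$ is invertible, since $\phi Q_k=0$ with $\phi\neq0$ would give a dependence among the vectors of the $n$ users in $\cA\setminus\{k\}$. Set $M_{k_0}=-G_{k_0}$, and $M_k=Q_kG_k$ for the other $k\in\cA$. The entries of $\sum_{k\in\cA}M_k$ lie in $V_{\cT}$. Because $\cT\subseteq\cU$, we can choose masks for the users in $\cT$ that cancel this sum. The result is a $\cT$-good mask tuple. Lemma \ref{l:mask} with $\cP=\cU$ completes the proof.

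\section{Proof of Theorem \ref{thm3}}\label{s:3}

Throughout this section $\ell=\mathbf 1$ and $N=K-T-1$.

\subsection{Part (i): The Common Key Rate}

Security under unrestricted collusion implies security under internal collusion, so the lower bound follows from Theorem \ref{thm2} and Corollary \ref{cor}. We need a matching scheme for unrestricted collusion. We superpose several instances of the symmetric polynomial key scheme of Blom \cite{Blom} and Blundo et al.\ \cite{Blundo}.

\medskip{\it Step 1: The keys.} Let $w_d=1/d-1/(d+1)$ for $1\leq d<N$ and $w_N=1/N$, so that $\sum_{d\geq b}w_d=1/b$ for $b\in[N]$. Let the inputs have $e$ symbols from $\F$, where $e$ is divisible enough to make all counts below integers. For each $d\in[N]$, draw $w_de$ independent uniform symmetric polynomials $F(x,y)$ of degree less than $T+d$ in each variable. User $k$ stores every $F(\alpha_k,y)$. The key rate is
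\[
\sum_{d\in[N]}w_d(T+d)=T+\sum_{b\in[N]}\frac1b .
\]

{\it Step 2: Independent pairwise values.} Users $i$ and $j$ both know $F(\alpha_i,\alpha_j)$. Fix $\cT$ of size $T$, a polynomial with parameter $d$, and at most $d+1$ users outside $\cT$. We claim that the values shared by the pairs of these users are linearly independent modulo $V_{\cT}$. As $d+1\leq K-T$, we may assume that there are exactly $d+1$ users.

Put $P(x)=\prod_{i\in\cT}(x-\alpha_i)$. The keys of $\cT$ vanish on all $F=P(x)P(y)\tilde F(x,y)$ with $\tilde F$ symmetric of degree less than $d$ in each variable. These $\tilde F$ form a space of dimension $\binom{d+1}2$. If all $\binom{d+1}2$ pairwise values vanish, then $\tilde F(\alpha_i,y)$ has $d$ roots for each of the $d+1$ users, which forces $\tilde F=0$. So the pairwise values are linearly independent on this space, and the claim follows.

\medskip{\it Step 3: The masks.} Let $\cA=\cU\setminus\cT$ have size $n+1$, where $1\leq n\leq N$. Assign the polynomials with parameter $d$ evenly to the subsets of $\cA$ of size $\min(d,n)+1$. From each polynomial take the pairwise values within its subset. All these values are linearly independent modulo $V_{\cT}$, and their number is
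\[
e\sum_{d\in[N]}w_d\binom{\min(d,n)+1}2=e\sum_{b=1}^nb\sum_{d\geq b}w_d=ne .
\]
By symmetry each pair in $\cA$ shares $2e/(n+1)$ of them. Viewed as edges, they split into $e$ spanning stars on $\cA$, with each user the center of $e/(n+1)$ stars.

Use one star for each input symbol. Each leaf takes the value on its edge as its mask, the center takes minus the sum of these values, and users in $\cU\cap\cT$ take zero. In (\ref{good}), the coefficient of an edge of the $i$-th star is the difference of the $i$-th entries of $\phi$ at its two ends. Hence the tuple is $\cT$-good. Lemma \ref{l:mask} with $\cP=[K]$ gives the scheme.

\subsection{Part (ii): $2R_1+2R_2+R_3\geq5T+9$}

Let $\cU=\{1,2,3,v\}$ with $v\geq4$, and let $\cS\subseteq[K]\setminus\cU$ have size at most $T$. Enlarge $\cS$ to a set $\cT\subseteq[K]\setminus\cU$ of size $T$. The derivation of (\ref{pair}) works for any distinct users and any $n\leq T+1$. Together with (\ref{shift}), it gives
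\[
H(Z_1,Z_2\mid Z_{\cT})=H(Z_1\mid Z_{\cT})+H(Z_2\mid Z_{\cT})-I(Z_1;Z_2\mid Z_{\cT})\leq(R_1+R_2-2T-1)L .
\]
Recall that $Y_k=(W_k,Z_k)$ and that $(X_k,Y_{\cU\setminus\{k\}})$ determines $W_k$. Given $Z_k$, the pair $(W_k,X_k)$ is independent of $Y_{\cU\setminus\{k\}}$. So $(X_k,Z_k)$ determines $W_k$ as well. Starting from (\ref{hidden}),
\begin{align*}
3L&\leq H(W_1,W_2,W_3\mid X_{\cU},Z_{\cT})\\
&\leq H(Z_1,Z_2\mid Z_{\cT})+H(W_3\mid X_3,Y_1,Y_2,Z_{\cS})\\
&=H(Z_1,Z_2\mid Z_{\cT})+I(W_3;Y_v\mid X_3,Y_1,Y_2,Z_{\cS})\\
&\leq H(Z_1,Z_2\mid Z_{\cT})+I(Y_3;Y_v\mid Y_1,Y_2,Z_{\cS}).
\end{align*}
The inputs can be dropped from the last term by independence. Therefore
\begin{equation}\label{extra}
I(Z_3;Z_v\mid Z_1,Z_2,Z_{\cS})\geq(2T+4-R_1-R_2)L .
\end{equation}

Expand $I(Z_3;Z_1,Z_2,Z_4,\ldots,Z_{T+4})$ by the chain rule into $T+3$ terms. Each of the first $T+1$ terms is at least $L$ by (\ref{pair}). Since $T\geq1$, the last two terms are conditioned on $Z_1,Z_2$ and at most $T$ further keys, so (\ref{extra}) applies to them. Thus
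\[
R_3\geq T+1+2(2T+4-R_1-R_2),
\]
which is the stated inequality.

Finally, let $r_1=3/2$ and $r_k=k-1/2$ for $k\geq2$. Take $\tau_1=1$ and $\tau_n=r_n$ for $2\leq n\leq N$. Condition (\ref{region}) is clear for $n=1$. For $n\geq2$ it holds because the differences $r_i-\tau_{i-1}$ are $3/2,1/2,1,1,\ldots$, and the first $j$ of them add up to at least $j$. So $R=T\mathbf 1+r$ lies in the region of Theorem \ref{thm2}. It has $2R_1+2R_2+R_3=5T+17/2$, so it lies outside the region for unrestricted collusion.

\section{Discussions}

Theorems \ref{thm1} and \ref{thm2} settle both problems of \cite{ZS} for arbitrary key sizes and lengths. They also explain why harmonic numbers appear in both. An optimal summation scheme need not be built from MDS variables, as an example in \cite{ZS} shows, but its key sizes can always be matched by one that is.

We have not determined the whole region for unrestricted collusion. The scheme of Section \ref{s:a2} relies on the colluders being selected, since their masks cancel a term that the other users cannot remove. Theorem \ref{thm3}(ii) shows that this reliance cannot be avoided, so a complete answer will need inequalities beyond (\ref{region}). Also open is the case where the input length depends on the selected set itself and not only on its size.

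\end{document}
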